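# Abelian 2-groups are determined by their automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two nonzero abelian 2-groups with isomorphic automorphism groups are isomorphic. This settles the case left open by Leptin ($p\ge5$, 1960) and Liebert ($p\ge3$). There is no restriction on the cardinality or structure of the groups. When the reduced part of $A$ is unbounded, we also show that every isomorphism of automorphism groups is of standard form on $32A$. Finally, elementary equivalence of the automorphism groups implies elementary equivalence of the groups.

## 1. Introduction

The Baer–Kaplansky theorem says that an abelian $p$-group is determined by its endomorphism ring [4, §108]. It is much harder to recover the group from the units of this ring alone. Leptin [6] proved that abelian $p$-groups with isomorphic automorphism groups are isomorphic if $p\ge5$. Liebert [7] extended this to $p\ge3$.

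The model-theoretic problem has the same history. Bunina and Mikhalev [2] related the first-order theory of $\operatorname{End}A$ to the second-order theory of $A$, for every $p$. Bunina, Mikhalev and Roizner [3] obtained a criterion for elementary equivalence of automorphism groups, but only for $p\ge3$.

Hausen, Praeger and Schultz [5] recovered groups with unbounded basic subgroup from the Jacobson radical of $\operatorname{End}A$, regarded as a ring. Schultz [9] proposed an approach to the automorphism problem for all primes. Nevertheless, the recent account [1] records the case $p=2$ as open, both for isomorphism and for definability. We prove the following.

**Theorem A.** *Let $A$ and $A'$ be nonzero abelian 2-groups. If $\operatorname{Aut}A\cong\operatorname{Aut}A'$, then $A\cong A'$.*

"Nonzero" is needed only because $\operatorname{Aut}(\mathbb Z/2)$ is trivial. Together with [6, 7], Theorem A shows that, for every prime $p$, nonzero abelian $p$-groups are classified by their automorphism groups.

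Let $\mathbb Z_2$ denote the 2-adic integers. Let $A^\sharp$ be the torsion subgroup of $\operatorname{Hom}(A,\mathbb Z(2^\infty))$. An endomorphism $y$ of $A$ induces $y^*\colon\varphi\mapsto\varphi y$ on $A^\sharp$.

**Theorem B.** *Let $A,A'$ be abelian 2-groups, where the reduced part of $A$ is unbounded. Let $\Phi\colon\operatorname{Aut}A\to\operatorname{Aut}A'$ be an isomorphism. Then there is a homomorphism $\chi\colon\operatorname{Aut}A\to\mathbb Z_2^\times$ such that one of the following holds.*

1. *There is an isomorphism $\theta\colon32A\to32A'$ with $\Phi(g)\theta=\chi(g)\theta g$ for all $g$.*
2. *There is an isomorphism $\theta\colon32A\to32(A'^\sharp)$ with $(\Phi(g)^*)^{-1}\theta=\chi(g)\theta g$ for all $g$.*

**Theorem C.** *If $A,A'$ are nonzero abelian 2-groups and $\operatorname{Aut}A\equiv\operatorname{Aut}A'$, then $A\equiv A'$.*

We do not prove the full second-order criterion of [3] for $p=2$.

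**The method.** For odd $p$, involutions correspond to direct decompositions. This fails for $p=2$, because there are many unipotent involutions. We make use of these involutions. Put
$$\Sigma=\{g\in\operatorname{Aut}A:\ g^2=1\text{ and }g\text{ commutes with all its conjugates}\}.$$
Apart from explicit exceptions, the centralizer of $\Sigma$ is exactly $1+2\operatorname{End}A$. Orders of commutators with this subgroup determine the basic subgroup of $A$ (§4). The exceptions are treated in §§4–5. The involutions inside $1+2\operatorname{End}A$ correspond to decompositions of $4A$, and this allows us to reconstruct $32A$ up to duality (§6). Together, $32A$ and the basic subgroup determine $A$.

## 2. Preliminaries

Throughout, $A$ is a nonzero abelian 2-group, $E=\operatorname{End}A$ and $G=\operatorname{Aut}A$. The corresponding objects for $A'$ are $E'$, $G'$, and so on. Maps act on the left. A *scalar* is multiplication by an element of $\mathbb Z_2$. We write
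$$[x,y]=xy-yx,\qquad (g,h)=ghg^{-1}h^{-1}=1+[g,h]g^{-1}h^{-1}.$$
The terms of the lower central series are denoted by $\gamma_i$. Homomorphisms between summands of a given decomposition are extended by zero to endomorphisms. Automorphisms of summands are extended by the identity.

Let $D$ be the maximal divisible subgroup of $A$. Let $2^m$ be the exponent of $A/D$, where $0\le m\le\infty$. Put
$$V_i=(2^{i-1}A)[2]/(2^iA)[2]\quad(1\le i<\infty),\qquad V_\infty=D[2],\qquad \kappa_i=\dim_{\mathbb F_2}V_i .$$
We use the following standard facts [4].

- $D$ is a summand of $A$, and is a direct sum of $\kappa_\infty$ quasicyclic groups.
- For every finite $k$ we have $A=A_1\oplus\dots\oplus A_k\oplus U$, where $A_i$ is a direct sum of $\kappa_i$ copies of $\mathbb Z/2^i$ and $U[2]\subseteq2^kU$. If $m<\infty$, then $A=A_1\oplus\dots\oplus A_m\oplus D$.
- A basic subgroup $B$ is isomorphic to $\bigoplus_{i<\infty}A_i$, and the maps $B/2^kB\to A/2^kA$ are isomorphisms.
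- Every nonzero abelian 2-group has a nonzero cocyclic (that is, cyclic or quasicyclic) summand.
- The centre of $E$ consists of the scalars.

In particular, each map $G\to\mathrm{GL}(V_i)$ is onto. Also, an idempotent inducing zero on every $V_i$, $1\le i\le\infty$, is zero.

For $a\in A[2^n]$ and $f\colon A\to\mathbb Z/2^n$, let $a\otimes f$ be the endomorphism $b\mapsto f(b)a$. If $n=1$ and $a,f\ne0$, then for $g\in G$,
$$g\text{ commutes with }a\otimes f\iff ga=a\text{ and }fg=f.\tag{2.1}$$

A power series over $\mathbb Z_2$ whose coefficients tend to zero can be evaluated at any $y\in E$, since the sum is finite on each $A[2^n]$. Hence
$$\Gamma=1+2E$$
is a normal subgroup of $G$ in which every element has a cube root.

Likewise, the series $\log(1+4y)$ and $\exp(4y)$ can be evaluated. Their nonconstant coefficients are divisible by $4$, so their values depend only on $4y$. They give mutually inverse bijections between $1+4E$ and $4E$. These commute with conjugation and satisfy $\log(t^r)=r\log t$. Since $\log(1+4y)\in4y\,\Gamma$, we have
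$$t^{2^j}=1\iff2^j(t-1)=0\qquad(t\in1+4E).\tag{2.2}$$

**Lemma 2.1.**

(a) *Every homomorphism $2^kA\to2^kA'$ extends to a homomorphism $A\to A'$.*

(b) *If $2^kA\cong2^kA'$ and $\kappa_i=\kappa_i'$ for $i\le k$, then $A\cong A'$.*

(c) *$\Gamma$ consists of the automorphisms acting trivially on both $A[2]$ and $A/2A$.*

*Proof.* In (a) and (b) it suffices, by induction, to take $k=1$.

(a) Let $\varphi\colon2A\to2A'$. Lift a basis of $A/2A$ to elements $a_j$, and send $a_j$ to any $a_j'$ with $2a_j'=\varphi(2a_j)$.

(b) After removing $A_1\cong A_1'$, we may assume $A[2]\subseteq2A$ and $A'[2]\subseteq2A'$. An extension of an isomorphism $2A\to2A'$ is injective on $A[2]$, hence injective. Its image contains $A'[2]$ and covers $A'/A'[2]$, so it is surjective.

(c) If $g$ acts trivially on both groups, then $(g-1)a=y(2a)$ for some $y\in\operatorname{End}(2A)$. Extend $y$ by (a). The converse is clear. ∎

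**Lemma 2.2.** *Let $A=\langle e\rangle\oplus U$ with $e$ of order $2^n$, and let $h\in E$ commute with $\operatorname{Hom}(\langle e\rangle,U)$. Then $h$ acts on $U[2^n]$ as the $e$-coordinate of $he$. If moreover $2^nA=0$ and $h$ commutes with $\operatorname{Hom}(U,\langle e\rangle)$, then $h$ is a scalar.*

*Proof.* For the first assertion, evaluate $hx=xh$ at $e$. For the second, $yhe=hye=0$ for all $y\colon U\to\langle e\rangle$, so $he\in\langle e\rangle$. ∎

Let $V$ be an $\mathbb F_2$-space. Call a surjection $H\to\mathrm{GL}(V)$ *good* if every element of its kernel is a cube in $H$. This holds, for example, if the kernel is a 2-group.

**Lemma 2.3.** *The kernel of a good surjection is*
$$\{g\in H:\ (g,h)\text{ is a cube for every }h\in H\}.$$
*If $V\ne0$, the abstract group $H$ determines $\dim V$.*

*Proof.* The kernel is contained in the displayed set. For the converse, let $1\neq g\in\mathrm{GL}(V)$ and choose $a$ with $ga\ne a$. There is a functional $f$ with $f(a)=0$ and $f(ga)=f(g^{-1}a)=1$. Then $\rho=(g,1+a\otimes f)$ has order $3$ on the plane $\langle a,ga\rangle$ and is trivial on a complement. A cube root of $\rho$ would preserve the plane $(\rho-1)V$. This is impossible because $\mathrm{GL}_2(\mathbb F_2)\cong S_3$.

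Thus $H$ determines $\mathrm{GL}(V)$. A finite positive dimension is determined by the order of this group. If $V$ is infinite, we claim that $\dim V=|V|$ is the largest size of a family of pairwise commuting nonabelian subgroups. There are $|V|$ commuting copies of $S_3$.

For the upper bound we use McKenzie's argument [8]. In the $i$th subgroup choose $a_i,b_i$, and choose $v_i\in V$ with $a_ib_iv_i\ne b_ia_iv_i$. If there are more than $|V|$ indices, then two indices $i\ne j$ give the same quadruple $(v,av,bv,bav)$. Then
$$a_ib_iv=a_ib_jv=b_ja_iv=b_ja_jv=b_ia_iv,$$
a contradiction. ∎

In particular, if $g\in G$ and all commutators $(g,h)$ have 2-power order, then $g$ acts trivially on every $V_i$.

**Lemma 2.4.** *Let $E_0$ be a subring of $E$ containing $G$. For $g\in G$ and $k\ge1$, the following are equivalent:*

(i) *$(g,1+2y)^{2^{k-1}}=1$ for all $y\in E_0$;*

(ii) *$2^k[g,y]=0$ for all $y\in E_0$.*

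*Proof.* We have $(g,1+2y)=1+2w$, where $w=(gyg^{-1}-y)(1+2y)^{-1}$. Condition (ii) says that $2^kw=0$ for all $y$. This settles $k=1$. For $k\ge2$, apply (2.2) to $(1+2w)^2$. It shows that (i) says $2^kw(1+w)=0$. So (ii) implies (i).

Assume (i). Then $-w$ is idempotent on $2^kA$. Fix $i$ with $k<i\le\infty$, and let $x\in\operatorname{End}V_i$ have square zero. Since $1+x$ lifts to $G$, the map $x$ lifts to $E_0$. With $x'=gxg^{-1}$, it follows that $x+x'$ is idempotent:
$$xx'+x'x=x+x'.$$
Multiplying by $x$ on the left, and then on the right, gives $xx'=xx'x=x'x$. Hence $x=x'$. So $g$ commutes with all transvections of $V_i$ and is trivial on $V_i$.

Therefore, for every $y$, the idempotent $-w|_{2^kA}$ induces zero on all $V_i$ with $i>k$. These are the spaces $V_j$ of the group $2^kA$, so the idempotent is zero. ∎

## 3. Recovering $m$

Suppose first that $m<\infty$, and write $A=D\oplus B$ with $B=A_1\oplus\dots\oplus A_m$. Let $F^d\subseteq\operatorname{End}B$ be the sum of the groups $2^t\operatorname{Hom}(A_j,A_i)$ with $2t+|i-j|\ge d$.

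The standard generator $x_{ij}$ of $\operatorname{Hom}(\mathbb Z/2^j,\mathbb Z/2^i)$ sends $1$ to $2^{\max(i-j,0)}$. We have $x_{ij}x_{jl}=2^tx_{il}$, where $2t=|i-j|+|j-l|-|i-l|$. Hence
$$F^dF^e\subseteq F^{d+e},\qquad 2\operatorname{End}B\subseteq F^2,\qquad F^{2m-1}=0\quad(m\ge1).$$
The set $\mathfrak n=\operatorname{Hom}(B,D)+F^1$ is the ideal of endomorphisms that vanish on $D$ and induce zero on all $V_i$. It is nilpotent. Define the normal subgroup
$$O=\pm(1+\mathfrak n).$$
For arbitrary $A$, let $O_j$ be the set of $g\in G$ such that $g$ and all commutators $(g,h)$ have order dividing $2^j$.

**Lemma 3.1.** *If $m<\infty$, then $O_j\subseteq O$ for all $j$, with equality for $j>m$. In all cases, $G$ determines $m$ and whether $A$ is bounded.*

*Proof.* Let $m<\infty$ and $g\in O_j$. Then $g$ is trivial on all $V_i$. The ring $\operatorname{End}D$ is torsion-free, so the group $1+4\operatorname{End}D$ has no 2-torsion, by (2.2). Hence every $(g,1+4y)$ is trivial on $D$. So $g|_D$ is a scalar of finite order, that is, $\pm1$. Thus $g\in O$.

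Now let $m\geq1$ and $g=1+x$ with $x\in\mathfrak n$. Then
$$g^{2^m}-1=x(1+g)(1+g^2)\cdots(1+g^{2^{m-1}}).$$
On $A/D\cong B$, the factor $1+g$ lies in $F^1$ and each later factor lies in $F^2$. Their product therefore maps $A$ into $D$, which $x$ kills. So $g^{2^m}=1$. If $m=0$, then $O=\{\pm1\}$. This proves the first assertion.

If $A$ is bounded, Lemma 2.2 shows that $Z(G)\cong(\mathbb Z/2^m)^\times$, of order $2^{m-1}$. If $A$ is unbounded, $Z(G)$ is infinite, and there are three possibilities.

- If $m=0$, then $|O|=2$.
- If $1\le m<\infty$, then $O\supseteq\pm(1+\operatorname{Hom}(B,D))$. So $|O|>2$ and $O$ has exponent exactly $2^m$.
- If $m=\infty$, then $\operatorname{Hom}(A/A[2^j],A[2^j])$ is a square-zero ideal of $E$ of exponent $2^j$. So, for every $j$, the set $O_j$ contains an element of order $2^j$.

Thus the sets $O_j$ determine $m$. ∎

## 4. The congruence subgroup and the basic subgroup

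Call $A$ *regular* if one of the following holds:

- $m=\infty$;
- $D=0$, and $m=2$ or $4\le m<\infty$;
- $D\ne0$ and $3\le m<\infty$.

By Lemma 3.1, $G$ determines whether $A$ is regular. **In this section $A$ is regular.**

If $m<\infty$ and $\kappa_m=\kappa_\infty=1$, let $z$ be the unique nonzero homomorphism $A\to D[2]$ that kills $D+A[2^{m-1}]$. In all other cases put $z=0$. Always $gz=zg=z$ for $g\in G$. (When $z\ne0$, the map $1+z$ is Baer's exceptional central automorphism; see [4, §115].)

**Lemma 4.1.** *Suppose that $D\ne0$ and $m<\infty$. Let $h\in E$ satisfy $2h=0$, and consider the conditions:*

1. *$h$ commutes with $\operatorname{Hom}(U,C)$ whenever $A=C\oplus U$ with $C$ quasicyclic;*
2. *$h$ commutes with $\operatorname{Hom}(\langle e\rangle,B_0)$ whenever $A=D\oplus\langle e\rangle\oplus B_0$ with $e$ of order $2^m$.*

*Condition 1 implies $hA\subseteq D$. Both conditions together imply $h\in\{0,z\}$.*

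*Proof.* We have $hD=0$. Condition 1 gives $xh=hx=0$ for all $x\colon U\to C$, so $hA\subseteq C$. Hence $hA\subseteq D[2]$, and $h=0$ unless $\kappa_\infty=1$.

Condition 2 now gives $hx=xh=0$ for all $x\colon\langle e\rangle\to B_0$. So $h$ kills $D+B_0+\langle2e\rangle$. If $\kappa_m=1$, this is the assertion. Otherwise, interchange $e$ with another basis element of order $2^m$ to get $h=0$. ∎

The next proposition is the key step.

**Proposition 4.2.** *If $g\in\Sigma$, then $2g$ or $2g-z$ is a scalar.*

*Proof.* Every $(g,h)$ is a product of two commuting elements of order at most $2$, so $(g,h)^2=1$. If $D=0$ and $m=2$, then $g$ is trivial on $V_2=2A$, and we are done.

In the other cases, Lemma 2.4 with $k=2$ and $E_0=E$ shows that $4g$ is a scalar. This scalar kills $A[4]$, so it is divisible by $4$. Thus
$$g=s+u,\qquad s\text{ a scalar},\quad4u=0.$$
We claim that
$$\text{if }x^2=0\text{ and }xux=\lambda x\text{ with }\lambda\in4\mathbb Z,\text{ then }2u\text{ commutes with }x.\tag{4.1}$$
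Indeed, $xgx=\lambda x$. Put $x'=gxg$. The commutator $(1+x')(1-x)$ equals its inverse $(1+x)(1-x')$. Therefore
$$2[g,x]g=2(x'-x)=x'x-xx'=\lambda[g,x].$$
So $2[g,x](g-\lambda/2)=0$. Since $g-\lambda/2\in g\Gamma$ is invertible, (4.1) follows.

Suppose that $A=\langle e\rangle\oplus U$ with $e$ of order $2^n\ge16$. Let $x$ lie in $\operatorname{Hom}(\langle e\rangle,U)$ or in $\operatorname{Hom}(U,\langle e\rangle)$. Then $xux=\lambda x$, where $\lambda$ is the $e$-coordinate of $uxe$ or of $xue$, respectively. Since $4u=0$, we have $2^n\mid4\lambda$, and hence $4\mid\lambda$. So $2u$ commutes with all these $x$.

If $A$ is bounded, take $n=m$. Then $2u$ is a scalar by Lemma 2.2.

If $m=\infty$, Lemma 2.2 shows that $2u$ acts on $U[2^n]$ as a multiple of $2^{n-1}$. It therefore kills $A[2^{n-1}]=\langle2e\rangle\oplus U[2^{n-1}]$. As $n$ can be arbitrarily large, $2u=0$.

Finally, suppose that $D\ne0$ and $3\le m<\infty$. We apply Lemma 4.1 to $h=2u$. For the maps $x$ in condition 1 we have $xux=0$, because $uD=0$. So condition 1 holds, and $2uA\subseteq D$. For the maps in condition 2 we have $xux=\lambda x$, where $\lambda$ is the $e$-coordinate of $uxe$. Now $2^m\mid2\lambda$, so $4\mid\lambda$. Thus condition 2 holds, and $2u\in\{0,z\}$. ∎

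**Proposition 4.3.** *There is $z_0\in\{0,z\}$ such that $C_G(\Sigma)=1+2E_0$, where $E_0=C_E(z_0)$. In particular, $C_G(\Sigma)=\Gamma$ if $m=\infty$.*

*Proof.* The ideals
$$\operatorname{Hom}(A/2A,(2A)[2])\qquad\text{and}\qquad\operatorname{Hom}(A/(2A+A[2]),A[2])\tag{4.2}$$
have square zero and exponent $2$. So $1+x\in\Sigma$ for $x$ in either of them. Since $m\ge2$, we have $(2A)[2]\ne0$ and $A\ne2A+A[2]$. By (2.1), $C_G(\Sigma)$ acts trivially on $A/2A$ and on $A[2]$. It is thus contained in $\Gamma$.

Now $1+2y$ commutes with $g$ if and only if $y$ commutes with $2g$. Apply Proposition 4.2. ∎

Put $P_0=Z(G)$, and for $k\ge1$ put
$$P_k=\{g\in G:\ (g,t)^{2^{k-1}}=1\text{ for all }t\in C_G(\Sigma)\}.$$
By Lemma 2.4, $P_k$ is the centralizer of $2^kE_0$ in $G$ for $k\geq1$. So the $P_k$ form an increasing chain of characteristic subgroups. For $k\geq 1$ we have
$$P_k=\{g\in G:\ g=s+v,\ s\text{ a unit scalar},\ 2^kv\in\{0,z_0\}\}.\tag{4.3}$$

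The inclusion $\supseteq$ is clear. Let $g\in P_k$. If $z_0=0$, then $2^kg$ is central in $E$, so $g$ acts on $2^kA$ as a unit scalar. If $z_0\ne0$, let $s$ be the scalar $g|_D$, and put $h=2^k(g-s)$. Then $h$ commutes with $G$, hence with $2E$ and with all square-zero elements. So $2h$ is a scalar vanishing on $D$, which means $2h=0$. Lemma 4.1 gives $h\in\{0,z_0\}$. This proves (4.3).

**Proposition 4.4.** *The group $G$ determines $\kappa_k$ for every finite $k$.*

*Proof.* If $m$ is finite, then $\kappa_m\ne0$ and $\kappa_k=0$ for finite $k>m$. Step 1 finds $\kappa_k$ when it is known to be nonzero. Steps 2–4 decide whether $\kappa_k=0$ for $k<m$.

*Step 1: the map $P_k/P_{k-1}\to\mathrm{GL}(V_k)$ is good.* The group $P_{k-1}$ commutes with $G$ on $2^{k-1}A$, so it acts trivially on $V_k$. The map is onto because $\operatorname{Aut}A_k\subseteq P_k$.

An element of the kernel is represented by $g=1+v$ with $2^kv\in\{0,z_0\}$. Put $X=2^{k-1}A$. Then $v$ maps each of the groups
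$$X,\quad X[2]+D,\quad2X,\quad D,\quad0$$
into the next, and $4vX=0$. So $g|_X$ has 2-power order, and the kernel is a 2-group. Lemma 2.3 applies.

*Step 2: suppose $k<m$ and $\kappa_k=0$.* Then $A[2^k]\subseteq2A+A[2^{k-1}]$. Consequently, if $2^ku=0$, then $2^{k-1}u$ kills $A[2^k]$. In particular, $2^{k-1}u_1u_2=0$ whenever $2^ku_1=2^ku_2=0$. If $z_0=0$, this gives $2^{k-1}[g_1,g_2]=0$ for all $g_1,g_2\in P_k$.

If $z_0\ne0$, write $A=D\oplus\langle e\rangle\oplus B_0$ with $e$ of order $2^m$. Choose $w\colon\langle e\rangle\to D$ with $2^kw=z$. Elements of $P_k$ have the form $s+u$ or $s+u+w$, with $2^ku=0$. Here $uw=w^2=0$. If $k\le m-2$, then $w\in2E$, so $2^{k-1}wu=0$. If $k=m-1$, then $2^{k-1}wu$ maps into $D[2]$ and kills $D+A[2^{m-1}]$, so it lies in $\{0,z\}$.

In all cases $2^{k-1}[g_1,g_2]\in\{0,z_0\}$, and the value is $0$ if $k=1$. Hence $P_k/P_{k-1}$ is abelian. For $k=1$, the group $P_1$ itself is abelian.

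*Step 3: suppose $k<m$ and $\kappa_k\ne0$.* Write $A=\langle a\rangle\oplus\langle e\rangle\oplus U$, where $a$ and $e$ have orders $2^k<2^n$. Let $\pi$ be the projection onto $\langle e\rangle$. Define $x\colon e\mapsto a$ and $y\colon a\mapsto2^{n-k}e$. Then $1+x,1+y\in P_k$, and $c=(1+y,1+x)$ satisfies
$$2^{k-1}(c-1)=2^{k-1}[y,x](1-y)(1-x)=2^{n-1}\pi.$$
In particular, $P_k$ is nonabelian.

If $2^kA$ is not cyclic, we can arrange that $U$ has a cocyclic summand of order at least $2^n$. Let $\iota\colon\langle e\rangle\to U$ be an embedding. Then $\iota\in E_0$, and $\iota$ does not commute with $2^{n-1}\pi$. So $c\notin P_{k-1}$, and $P_k/P_{k-1}$ is nonabelian.

*Step 4: the criterion.* We have shown that $\kappa_1=0$ if and only if $P_1$ is abelian. Let $2\le k<m$. By (4.3), $2^kA$ is cyclic if and only if $A$ is bounded and $P_k=G$. In that case, $\kappa_k=0$ if and only if $2^{k-1}A$ is cyclic, that is, $P_{k-1}=G$. In every other case, $\kappa_k=0$ if and only if $P_k/P_{k-1}$ is abelian. ∎

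## 5. Groups with bounded reduced part

**Proposition 5.1.** *If $m<\infty$, then $G$ determines all $\kappa_i$, $1\le i\le\infty$, and hence determines $A$.*

By Lemma 3.1, we know $m$, the subgroup $O$, and whether $D=0$. By Proposition 4.4, it remains to find $\kappa_\infty$ and to treat the groups that are not regular. We use Lemma 2.3 throughout.

Fix a basis of $B$. From now on, $x_{ij}$ denotes the standard map from the cyclic group on a basis element of order $2^j$ to the cyclic group on one of order $2^i$. In products, the middle basis elements are chosen to agree.

### 5.1. The case $D\ne0$

Let $S$ be the group of automorphisms that are scalar on $D$. We claim that
$$S=\{g\in G:\ (g,t)\in O\text{ for all }t\in C_G(O)\}.$$
Let $t\in C_G(O)$, and let $\bar t$ be its action on $A/D$. Then $tx=x\bar t$ for all $x\colon A/D\to D$. For $h\in\operatorname{Aut}(A/D)$ this gives $xh\bar t=txh=x\bar th$. The maps $x$ separate points, so $\bar t$ is central. Thus, for $g\in S$, the commutator $(g,t)$ is trivial on $D$ and on $A/D$, and lies in $O$.

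Conversely, $1+2^{m+2}E$ centralizes $O$. If $(g,1+2^{m+2}y)\in O$, then this commutator is trivial on $D$, by (2.2). If this holds for all $y$, then $g|_D$ is a scalar. This proves the claim.

The group $G/S$ is $\operatorname{Aut}D$ modulo scalars. Its map onto $\mathrm{GL}(V_\infty)$ is good, since the kernel is the image of $1+2\operatorname{End}D$. This determines $\kappa_\infty$. Only $m=1$ and $m=2$ remain. Note that the kernel of the action of $S$ on all the $V_i$ is $\mathbb Z_2^\times O$, a group in which every element has a cube root.

If $m=1$, the good surjection $S\to\mathrm{GL}(V_1)$ determines $\kappa_1$.

Let $m=2$. If $\kappa_1=0$, then $\mathfrak n^3=0$ and $\gamma_3(O)=1$. If $\kappa_1\ne0$, let $w$ embed one of the basic cyclic summands of order $4$ in $D$. Then
$$((1+w,1+x_{21}),1+x_{12})=1+wx_{21}x_{12}=1+2w\ne1.$$
So $G$ detects whether $\kappa_1=0$. If it is zero, the good surjection $S\to\mathrm{GL}(V_2)$ determines $\kappa_2$. Otherwise
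$$1\ne\gamma_3(O)\subseteq1+\mathfrak n^3\subseteq1+2\operatorname{Hom}(B,D).$$
Here $2\operatorname{Hom}(B,D)=\operatorname{Hom}(B/B[2],D[2])$, and $B/B[2]\cong V_2$. The maps in $\gamma_3(O)-1$ have as common kernel a proper $G$-invariant subspace of $V_2$, which must be zero. Hence $K=C_S(\gamma_3(O))$ is the kernel of the action of $S$ on $V_2$. Now $S/K\cong\mathrm{GL}(V_2)$, and $K\to\mathrm{GL}(V_1)$ is good. This determines $\kappa_2$ and $\kappa_1$.

### 5.2. The case $D=0$

If $m=1$, then $G=\mathrm{GL}(V_1)$. The only remaining case is $m=3$, where $O=1+F^1$ and $F^5=0$.

**Finding $\kappa_3$.** We claim that $K=C_G(Z(O))$ is the kernel of the action on $V_3=4A$. Since $1+4E\subseteq Z(O)$, the group $K$ acts trivially on $V_3$.

Conversely, any $h\in Z(O)$ commutes with all homomorphisms, in either direction, between $A_3$ and $A_1\oplus A_2$. As in Lemma 2.2, $h$ is scalar on $A_1\oplus A_2$ and preserves $A_3$. So $h$ commutes with $O\cdot(\operatorname{Aut}A_1\times\operatorname{Aut}A_2)$, which is the kernel in question. Thus $G/K\cong\mathrm{GL}(V_3)$ determines $\kappa_3$.

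**Deciding whether $\kappa_2=0$.** If $\kappa_2=0$, then $F^1=F^2$ and $\gamma_3(O)=1$. If $\kappa_2\ne0$, let $\sigma\in O$ be $-1$ on $A_2$ and $1$ on the other summands. We have
$$\begin{aligned}
(\sigma,1+x_{23})&=1+2x_{23},&(\sigma,1+x_{32})&=1+2x_{32},\\
(1+x_{12},1+x_{23})&=1+x_{13},&(1+x_{32},1+x_{21})&=1+x_{31},\\
(1+x_{32},1+2x_{23})&=1+4x_{33},
\end{aligned}\tag{5.1}$$
where the middle line is present only if $\kappa_1\ne0$. In particular, $\gamma_3(O)\ne1$. So $G$ detects whether $\kappa_2=0$.

**The subcase $\kappa_2=0$.** The surjection $K\to\mathrm{GL}(V_1)$ is good, so we need only decide whether $\kappa_1=0$.

If $\kappa_1\ne0$, then $x_{31}$ and $x_{13}$ lie in the ideals (4.2). They give two noncommuting elements of $\Sigma$.

If $\kappa_1=0$, then $\Sigma\subseteq O=\Gamma$. Two elements $1-2y_1$ and $1-2y_2$ commute if and only if $y_1$ and $y_2$ commute on the vector space $4A$. For $1-2y\in\Sigma$, the map $y|_{4A}$ is therefore an idempotent commuting with all its conjugates. So it is $0$ or $1$. Hence the elements of $\Sigma$ commute pairwise.

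**The subcase $\kappa_2\ne0$.** Put $W=C_G(\gamma_2(O))$ and $N=C_G(W)$. Since $\gamma_2(O)\subseteq1+F^2$, we have $1+F^3\subseteq W$. By (5.1) and (2.1), $W$ fixes $A[2]$ pointwise and fixes every coordinate functional modulo $2$. Hence
$$1+F^3\subseteq W\subseteq\Gamma.$$
It follows that $N$ contains every automorphism $g$ with $2(g-1)=0$.

Also, $N$ commutes with all the maps $2x_{23}$, $2x_{32}$ and $4x_{33}$, since they lie in $F^3$. So $N$ fixes $(2A)[2]$ pointwise, and fixes modulo $2$ the coordinate functionals of $A_2\oplus A_3$. In particular, $N$ is trivial on $V_2$ and $V_3$. Thus $N\to\mathrm{GL}(V_1)$ is good, and $K/NO\cong\mathrm{GL}(V_2)$.

It remains to decide whether $\kappa_1=0$. If it is zero, then $N\subseteq\Gamma$, so $\gamma_2(N)\subseteq1+4E\subseteq Z(O)$. Otherwise $\gamma_2(N)$ contains $(1+x_{31},1+x_{12})=1+2x_{32}$, which does not commute with $1+x_{23}\in O$. This completes the proof of Proposition 5.1. ∎

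## 6. Groups with unbounded reduced part

Let $m=\infty$, and let $\Phi\colon G\to G'$ be an isomorphism. By §§3–4:

- $m'=\infty$ and $\Phi(\Gamma)=\Gamma'$;
- $\Phi(P_k)=P_k'$;
- for $k\ge1$, the group $P_k$ consists of the automorphisms that are scalar on $2^kA$.

Put $\mathcal J=\{\sigma\in\Gamma:\sigma^2=1\}$, so that $\Phi(\mathcal J)=\mathcal J'$. For $\sigma=1-2y\in\mathcal J$, define
$$\varepsilon(\sigma)=y|_{4A}.$$
This is a well-defined idempotent, since $\sigma^2=1$ means $4(y^2-y)=0$. By Lemma 2.1(a), every idempotent of $\operatorname{End}(4A)$ arises in this way. Two elements of $\mathcal J$ commute if and only if their idempotents commute. We can therefore adapt the classical double-centralizer test for extremal involutions (see [4, Ch. XVI]).

**Lemma 6.1.** *Let $\pi$ be a projection of $A$ onto a cyclic summand of order $2^n$, $n\ge6$. There is a projection $\pi'$ of $A'$ onto a cyclic summand of the same order such that, for $\tau\in\mathcal J$,*
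$$\tau\text{ commutes with }1-2\pi\iff\Phi(\tau)\text{ commutes with }1-2\pi'.\tag{6.1}$$

*Proof.* An idempotent $\rho$ of an abelian 2-group that commutes with all idempotents is $0$ or $1$. Indeed, otherwise its image and kernel both have cocyclic summands. There is then a nonzero homomorphism $x$ from one of these two groups to the other. The idempotent $\rho+x$ does not commute with $\rho$.

Take two commuting idempotents of $\operatorname{End}(4A)$. Apply this observation to the image of each atom of the Boolean algebra that they generate. It shows that their double commutant, taken within the set of idempotents, is this Boolean algebra. In particular, two idempotents have the same commutant if and only if they are equal or complementary.

Call elements of $\mathcal J$ equivalent if they have the same commutant in $\mathcal J$. For commuting $\sigma,\tau\in\mathcal J$, their double commutant in $\mathcal J$ has $2^{r-1}$ equivalence classes, where $r$ is the number of atoms. For fixed $\sigma$, the maximum of this number over $\tau$ is $4$ exactly when $\varepsilon(\sigma)$ or $1-\varepsilon(\sigma)$ has nonzero indecomposable image. So $\Phi$ preserves this property.

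Consequently $\Phi(1-2\pi)=\pm(1-2y)$, where $\eta=y|_{4A'}$ is an idempotent with cocyclic image. For $k\ge1$, we have $1-2\pi\in P_k$ if and only if $k\ge n-1$. Since $\ker\eta$ is unbounded, $1-2y\in P_k'$ if and only if $2^{k-1}\eta=0$. So the image of $\eta$ is cyclic of order $2^{n-2}$, say $\langle4e'\rangle$.

Extend $\eta$ to a map $A'\to\langle e'\rangle$ by Lemma 2.1(a). The extension acts on $e'$ as an integer $\mu\equiv1\pmod{2^{n-2}}$. Dividing by $\mu$ gives a projection $\pi'$ extending $\eta$, and (6.1) holds. ∎

**Proposition 6.2.** *For $\pi,\pi'$ as above, $\Phi(1+32E\pi)$ equals $1+32E'\pi'$ or $1+32\pi'E'$.*

*Proof.* Put $d=1+2\pi$. We first locate $\Phi(d)$, and then use its eigenvalues to separate rows from columns.

*Step 1: the image of $d$.* The element $d$ commutes with the same elements of $\mathcal J$ as $1-2\pi$. By (6.1), $\Phi(d)|_{4A'}$ commutes with every idempotent that commutes with $\pi'|_{4A'}$. It therefore preserves $4\pi'A'$ and $4\ker\pi'$, and commutes with all idempotents of the latter group.

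The group $4\ker\pi'$ has cyclic summands of arbitrarily large order. A map from such a summand to its complement is a difference of two idempotents. So Lemma 2.2 shows that $\Phi(d)$ is scalar on $4\ker\pi'$. This scalar is $\pm1$, because $d$ has finite order. Hence, for some odd integer $\lambda$,
$$\Phi(d)=\pm d_0\ \text{ on }4A',\qquad d_0=1+(\lambda-1)\pi'.$$

It follows that $\Phi(d)$ and $d_0$ induce the same conjugation on $4E'$. Moreover, $\log(\Phi(d)^2)$ and $\log(d_0^2)$ agree on $4A'$, so $\Phi(d^8)=d_0^8$. Now $d^8$ generates the cyclic group $1+32\mathbb Z\pi$, and $d_0^8$ lies in $1+32\mathbb Z\pi'$. These groups have the same order, so
$$\Phi(1+32\mathbb Z\pi)=1+32\mathbb Z\pi'.\tag{6.2}$$

*Step 2: rows and columns.* Put $\mathcal L=(1-\pi)E\pi$ and $\mathcal R=\pi E(1-\pi)$. Both have square zero. For $x\in\mathcal L$, let $t=1+4x=(1+2x)^2$. Then $d^{-1}td=t^3$. Also $\Phi(t)$ is a square in $\Gamma'$, so it lies in $1+4E'$. Hence $w=\log\Phi(t)\in4E'$ satisfies
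$$d_0^{-1}wd_0=3w.$$
Write $w=w_0+w_L+w_R$, where $w_0$ commutes with $\pi'$, $w_L\in4\mathcal L'$ and $w_R\in4\mathcal R'$. Then
$$2w_0=0,\qquad(\lambda-3)w_L=0,\qquad(\lambda^{-1}-3)w_R=0.$$
Since $9\not\equiv1\pmod{16}$, one of $\lambda-3$ and $\lambda^{-1}-3$ is not divisible by $16$. So either $8w\in32\mathcal L'$ for every $x$, or $8w\in32\mathcal R'$ for every $x$. In either case,
$$\Phi(1+32x)=\exp(8w)=1+8w.$$
Thus $\Phi(1+32\mathcal L)$ is contained in $1+32\mathcal L'$ or in $1+32\mathcal R'$. The same argument, using $dtd^{-1}=t^3$, gives the same conclusion for $\Phi(1+32\mathcal R)$.

*Step 3: equality.* Condition (6.1) is symmetric, so Step 2 also applies to $\Phi^{-1}$. Since $32\mathcal L\ne0$ and $\mathcal L\cap\mathcal R=0$, the inclusion for $\Phi(1+32\mathcal L)$ is an equality. Finally,
$$1+32E\pi=(1+32\mathcal L)(1+32\mathbb Z\pi).$$
The groups $1+32E'\pi'$ and $1+32\pi'E'$ factor in the same way, using $\mathcal L'$ and $\mathcal R'$ respectively. Now apply (6.2). ∎

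Choose orthogonal projections $\pi_i=e_i\otimes f_i$, $i\ge1$, of $A$ onto cyclic summands of orders $2^{n_i}$, with $n_1\ge10$ and $n_{i+1}\ge2n_i$. Passing to a subsequence, we may assume that the same alternative of Proposition 6.2 holds for all $i$.

- In the first alternative, put $M=A'$, $\Psi=\Phi$ and $\rho_i=\pi_i'$.
- In the second, put $M=A'^\sharp$, $\Psi(g)=(\Phi(g)^*)^{-1}$ and $\rho_i=\pi_i'^*$.

In both cases $\Psi\colon G\to\operatorname{Aut}M$ is a homomorphism, $\rho_i$ is a projection onto a cyclic summand of order $2^{n_i}$, and
$$\Psi\text{ maps }1+32E\pi_i\text{ isomorphically onto }1+32(\operatorname{End}M)\rho_i.\tag{6.3}$$
To check this in the second case, let $e'$ generate $\pi_i'A'$, and identify $\operatorname{Hom}(A',\mathbb Z/2^{n_i})$ with $M[2^{n_i}]$. The elements of $\pi_i'E'$ are the maps $e'\otimes\varphi$ with $\varphi\in M[2^{n_i}]$. We have $(e'\otimes\varphi)^*=\varphi\otimes\mathrm{ev}_{e'}$. So $y\mapsto y^*$ maps $\pi_i'E'$ bijectively onto $(\operatorname{End}M)\rho_i$.

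The next proposition completes the proof of Theorem B. Its direct-limit construction is modelled on Kaplansky's proof of the Baer–Kaplansky theorem.

**Proposition 6.3.** *There are an isomorphism $\theta\colon32A\to32M$ and a homomorphism $\chi\colon G\to\mathbb Z_2^\times$ with $\Psi(g)\theta=\chi(g)\theta g$ for all $g\in G$.*

*Proof.* *Construction of $\theta$.* Write $\rho_i=b_i\otimes\varphi_i$ with $\varphi_i(b_i)=1$. Put $k_i=\lfloor n_i/2\rfloor\le n_i-5$ and $X_i=(32A)[2^{k_i}]$.

By (2.2), the elements of order dividing $2^{k_i}$ in $1+32E\pi_i$ are the maps $1+a\otimes f_i$ with $a\in X_i$. They multiply by adding the elements $a$, because $f_i(X_i)$ is divisible by $2^{k_i}$. The same holds for $M$. So (6.3) gives isomorphisms $\theta_i\colon X_i\to(32M)[2^{k_i}]$ with
$$\Psi(1+a\otimes f_i)=1+\theta_i(a)\otimes\varphi_i.\tag{6.4}$$

Let $g=1+e_i\otimes f_{i+1}$, with $f_{i+1}$ read modulo $2^{n_i}$. This automorphism fixes $X_i$ pointwise, since $n_{i+1}\ge2n_i$. For $a\in X_i$ we get
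$$g^{-1}(1+a\otimes f_i)g=1+a\otimes f_i+a\otimes f_{i+1}=(1+a\otimes f_i)(1+a\otimes f_{i+1}).$$
Apply $\Psi$ and put $h=\Psi(g)$. The product term again vanishes, and we obtain
$$h^{-1}\theta_i(a)\otimes\varphi_ih=\theta_i(a)\otimes\varphi_i+\theta_{i+1}(a)\otimes\varphi_{i+1}.$$
Evaluate at $b_i$ and at $b_{i+1}$, noting that $2^{n_i}$ divides $\varphi_{i+1}(b_i)$. There are integers $\alpha,\beta,\delta$, independent of $a$, such that on $X_i$
$$\alpha h^{-1}\theta_i=\theta_i,\qquad\beta h^{-1}\theta_i=\delta\theta_i+\theta_{i+1}.$$
The maps $\theta_i$ and $\theta_{i+1}$ are injective. So $\alpha$ is odd, and $\theta_{i+1}|_{X_i}$ is a unit multiple of $\theta_i$. After successive rescaling by units, the $\theta_i$ are compatible. Their union is an isomorphism $\theta\colon32A\to32M$.

*Equivariance.* Put $\psi(g)=\theta^{-1}\Psi(g)\theta$. Let $T$ be the normal subgroup of those $t\in G$ for which $t-1$ has finite additive order. Fix $t\in T$ and $k\ge1$. For large $i$ we have $f_it^{-1}\equiv f_i\pmod{2^k}$, and therefore
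$$t(1+a\otimes f_i)t^{-1}=1+ta\otimes f_i\qquad(a\in(32A)[2^k]).$$
Apply (6.4) and evaluate at $b_i$. This shows that $\psi(t)^{-1}t$ acts as an integer on $(32A)[2^k]$. As $k$ is arbitrary, it is a scalar on $32A$.

Now let $g\in G$, and put $h=\psi(g)^{-1}g$ on $32A$. Apply the preceding paragraph to $t$ and to $gtg^{-1}$. It shows that $hth^{-1}=st$ on $32A$ for some scalar $s$. Then $s-1$ has finite additive order. Since $32A$ is unbounded, $s=1$.

Thus $h$ commutes with $T$ on $32A$. In particular, it commutes there with $a\otimes f_i$ for all $a\in A[2^{k_i}]$. Evaluating at $32e_i$ shows that $h$ acts as an integer on $32(A[2^{k_i}])$. These groups exhaust $32A$, so $h$ is a scalar, say $\chi(g)^{-1}$. Scalars act faithfully on $32A$, so $\chi$ is a homomorphism. ∎

## 7. Proofs of Theorems A and C

**Proof of Theorem A.** Let $\Phi\colon G\to G'$ be an isomorphism. By Lemma 3.1, $m=m'$. If $m<\infty$, apply Proposition 5.1.

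Suppose $m=\infty$. Proposition 4.4 gives $\kappa_i=\kappa_i'$ for all finite $i$. So basic subgroups $B\subseteq A$ and $B'\subseteq A'$ are isomorphic. Since
$$A^\sharp=\bigcup_k\operatorname{Hom}(A/2^kA,\mathbb Z(2^\infty)),$$
restriction gives an isomorphism $A^\sharp\cong B^\sharp$. Hence $A^\sharp\cong A'^\sharp$.

Apply Theorem B to $\Phi$ and to $\Phi^{-1}$. If the first alternative holds for either map, then $32A\cong32A'$. Otherwise
$$32A\cong32(A'^\sharp)\cong32(A^\sharp)\cong32A'.$$
In both cases, Lemma 2.1(b) with $k=5$ gives $A\cong A'$. ∎

**Proof of Theorem C.** The centre and the sets $O_j$ are definable without parameters. By the proof of Lemma 3.1, the first-order theory of $G$ determines $m$ and whether $A$ is bounded.

Given these data, the sets $\Sigma$ and $P_k$ of §4 and the subgroups $O,S,K,W,N$ of §5 are defined by formulas independent of $A$. Terms of the lower central series enter only through their centralizers, or through the assertion that they are trivial or central in $O$. All of this can be expressed using their generating commutators. So every test used to decide whether $\kappa_i=0$ is first-order.

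The kernel of a good surjection is definable, by Lemma 2.3. Hence the theory of $G$ determines whether each quotient $\mathrm{GL}(V_i)$ found in §§4–5 is finite, and its order if so. It therefore determines $\min(\kappa_i,\aleph_0)$ for every finite $i$. When $m<\infty$, it also determines $\min(\kappa_\infty,\aleph_0)$.

By Szmielew's theorem [10], the theory of an abelian 2-group is determined by whether it is bounded, together with the invariants
$$\kappa_i\ \ (i<\infty),\qquad\lim_k\dim(2^kA)[2],\qquad\lim_k\dim(2^kA/2^{k+1}A),$$
where all infinite values are identified. The two limits are infinite if $m=\infty$. They equal $\kappa_\infty$ and $0$ if $m<\infty$. Hence $A\equiv A'$. ∎
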